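\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\err}{\operatorname{err}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fav}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\title{The limits of generic mechanisms without money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A generic mechanism without money must, in particular, let $n$ voters with cardinal preferences choose a lottery over $k$ alternatives. Braverman (2021) proposed calling such a mechanism $(\ve,\de)$-truthful if a lie gains at most $\de$ plus $\ve$ times the benefit of voting at all. He asked which pairs $(\ve,\de)$ allow a vanishing loss of efficiency, with $\ve=O(1)$ and $\de=O(1/n)$ as the target.

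We show that anonymous and neutral mechanisms with vanishing loss exist for every $k$ if and only if $\ve+\de n\to\infty$. Thus the conflict between truthfulness and Pareto efficiency survives any constant multiplicative slack, however large the electorate. For utilitarian welfare we find the exact rate: for small $\de\ge(\log k)/n$ the optimal loss is $\Theta\big(\frac{\log k}{(1+\ve)\de n}\big)$. Finally, the target can be met if we only rule out lotteries that make everyone strictly better off. An anonymous mechanism achieves this exactly, with $\ve=0$ and $\de=O_k(1/n)$, and that order of $\de$ is optimal.
\end{abstract}

\subsection*{Overview and summary of results}

\paragraph{Motivation.} Braverman \cite{Bra21} set out to turn arbitrary optimization procedures into mechanisms without money. The guarantees of his {\sf APEX} framework assume that an iterative process converges, and they treat each player's menu as fixed. It was left open what an unconditional guarantee could look like. Any problem with finitely many outcomes can be treated as an election among those outcomes, so voting is the decisive case. Problems 17 and 18 of \cite{Bra21} ask for the trade-off between truthfulness and efficiency in voting, and for the pairs $(\ve,\de)$ at which the loss can vanish. These are the problems we address.

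\paragraph{Main ingredients.} Our lower bounds combine three ideas. (1) Under $(\ve,\de)$-truthfulness, a block of honest voters does as well as a block of liars that is smaller by a factor $O(1+\ve)$. (2) On symmetric profiles, efficiency determines the outcome. (3) One symmetric profile lets a small block defeat an arbitrarily larger coalition, which is more than the slack in (1) can absorb.

\paragraph{General results.} The {\em Pareto loss} of a lottery is the largest gain per voter that is available without hurting anyone. The {\em welfare loss} is the largest gain per voter available at all. A mechanism is {\em symmetric} if it is anonymous and neutral. Throughout,
\[ \ka:=\lceil 2(1+\ve)\rceil . \]

\noindent{\bf Theorem~\ref{thm:main}.} {\em [restated] Let $k\ge\ka^2+3$, $n\ge22\ka^4$ and $\de\le1/(400\ka^5)$. Every symmetric $(\ve,\de)$-truthful mechanism has Pareto loss at least $1/\big(1300\,\ka^6(1+\de n)\big)$.}
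\medskip

In particular, when $\de=O(1/n)$, a vanishing loss requires $1+\ve=\Omega(\sqrt k)$. A simple mechanism shows that any unbounded slack is enough, even for the welfare loss.

\medskip\noindent{\bf Corollary~\ref{cor:iff}.} {\em [informal, restated] Symmetric mechanisms with vanishing loss exist for every $k$ if and only if $\ve+\de n\to\infty$. This holds for both notions of loss.}

\medskip\noindent{\bf Corollary~\ref{cor:rate}.} {\em [informal, restated] For large $n$ and small $\de$, the optimal welfare loss is $\Theta\big(\frac{\log k}{(1+\ve)\de n}\big)$ when $\de n\ge\ln k$. For each fixed $k\ge3$ it is $\Theta\big(\frac1{(1+\ve)(1+\de n)}\big)$, including at $\de=0$.}

\paragraph{What remains possible.} Two exceptions mark the boundary of Theorem~\ref{thm:main}. With three alternatives a constant $\ve$ suffices (Proposition~\ref{prop:three}). For every $k$, weak Pareto efficiency is compatible with each voter having influence $O(1/n)$.

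\medskip\noindent{\bf Theorem~\ref{thm:weak}.} {\em [informal, restated] For every $k$ there is an anonymous $(0,O_k(1/n))$-truthful mechanism whose outcome is always weakly Pareto efficient.}
\medskip

We do not settle whether, for a fixed $k\ge4$, a sufficiently large constant $\ve=\ve(k)$ allows vanishing Pareto loss. This and other gaps are listed in Section~\ref{sec:open}.

\section{Introduction}

Exact truthfulness leaves little room in voting. With at least three alternatives, deterministic truthful rules with full range are dictatorships \cite{Gib73,Sat75}. Randomized truthful rules that respect unanimity are random dictatorships, whether preferences are ordinal \cite{Gib77} or cardinal \cite{Hyl80,DPS07}. A random dictatorship never picks a compromise, even one that every voter prefers to its lottery. Some relaxation is therefore needed.

\subsection{Approximate truthfulness}

The usual relaxation bounds the gain from a lie by an additive $\de$. This is easy to arrange in a large election, by making each vote matter very little. But then honesty is worth as little as lying, and the bound gives voters no reason to prefer it. The definition of \cite{Bra21} repairs this by comparing the lie with the benefit of voting. When $\de=0$ it says that an honest vote collects at least a $1/(1+\ve)$ fraction of what the best strategic vote would collect.

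For large $\ve$ this is a mild requirement. The classical proofs do not apply to it, because they chain together inequalities that must hold without any loss.

\subsection{Approximate efficiency}

The welfare loss depends on how utilities are normalized. It is argued in \cite{Bra21} that a good mechanism should instead choose the voters' weights as a function of the profile, as {\sf APEX} does. The Pareto loss allows for this. If $p$ maximizes $\sum_i\lambda_iu_i\cdot p$ up to an additive $\eta n$, for {\em any} weights $\lambda_i\ge1$, then its Pareto loss is at most $\eta$. Theorem~\ref{thm:main} therefore applies to every symmetric way of choosing weights. It does not conflict with the guarantees of {\sf APEX}, which ignore a player's effect on the bids of the others.

\subsection{Related works}

\paragraph{Additive relaxations.} McSherry and Talwar \cite{MT07} obtained approximate truthfulness from the exponential mechanism. Their analysis gives welfare loss $O(\log k/(\de n))$, which is the case $\ve=0$ of our upper bound. Birrell and Pass \cite{BP11} showed that additive error $\omega(1/n)$ suffices to approximate any deterministic rule, and gave corresponding lower bounds. Mixing a private mechanism with a strictly truthful one is an idea of Nissim, Smorodinsky and Tennenholtz \cite{NST12}, which we borrow. A factor $\log k$ also appears in smoothness bounds for soft-max functions \cite{EMMZ20}. Our lower bounds concern profitable lies, and allow a mechanism to be arbitrarily sensitive.

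\paragraph{Multiplicative relaxations.} Berker et al.\ \cite{BCH26} measure manipulability by asking how many honest votes a lie is worth. Lemma~\ref{lem:block} derives a statement of that kind from $(\ve,\de)$-truthfulness. El-Mhamdi et al.\ \cite{EFGH23} study a different multiplicative notion for the geometric median.

\paragraph{Exact truthfulness.} Filos-Ratsikas and Miltersen \cite{FM14} study the welfare of exactly truthful cardinal rules. Brandl et al.\ \cite{BBEG18} prove that efficiency and strategyproofness are incompatible for anonymous and neutral ordinal rules. Using symmetry to determine a lottery is standard in that literature. We know of no earlier impossibility for Pareto efficiency that tolerates an arbitrary constant $\ve$.

\section{The trade-off between truthfulness and efficiency}

\subsection{Setup}

Let $\Delta_k$ be the set of lotteries over the alternatives. Utilities are defined up to shifting and scaling, so we use the set $\cU$ consisting of $0$ and all $u\in[0,1]^k$ with $\min u=0$ and $\max u=1$. A voter who reports $0$ is indifferent, and we say that she {\em abstains}. A mechanism is a map $M:\cU^n\to\Delta_k$. It is {\em anonymous} if it is invariant under permuting voters, and {\em neutral} if it commutes with permuting alternatives.

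\begin{definition}[\cite{Bra21}]
For $\ve,\de\ge0$, the mechanism $M$ is {\em $(\ve,\de)$-truthful} if for all $i$, all $u_{-i}$ and all $u,v\in\cU$,
\begin{equation}\label{eq:truth}
u\cdot\big(M(u_{-i},v)-M(u_{-i},u)\big)\le\de+\ve\,u\cdot\big(M(u_{-i},u)-M(u_{-i},0)\big).
\end{equation}
\end{definition}

This is the definition in \cite{Bra21}, with the size of $u$ measured by its range.

\begin{definition}
The {\em welfare loss} of a lottery $p$ at a profile is $\max_q\frac1n\sum_iu_i\cdot(q-p)$. The {\em Pareto loss} is the same maximum, restricted to lotteries $q$ with $u_i\cdot q\ge u_i\cdot p$ for all $i$. The loss of a mechanism is the supremum of its loss over all profiles.
\end{definition}

The Pareto loss is at most the welfare loss, and is zero exactly when $p$ is Pareto efficient.

\subsection{Honest blocks can imitate lying blocks}

Write $\err(s):=e^{-s/4}+3s\de$. Note that $\err(ts)\le t\cdot\err(s)$ for $t\ge1$.

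\begin{lemma}\label{lem:block}
Let $M$ be anonymous and $(\ve,\de)$-truthful. Suppose that a profile $P$ contains a block of $\ka s$ voters reporting $u$. Obtain $P'$ by letting $s$ of them report $v$ and letting the rest of the block abstain. Then
\[ u\cdot M(P)\ge u\cdot M(P')-\err(s). \]
\end{lemma}

\begin{proof}
Put $K=1+\ve$. Rearranging \eqref{eq:truth} gives, for every report $v'$,
\[
u\cdot M(u_{-i},u)\ge\tfrac1K\,u\cdot M(u_{-i},v')+\big(1-\tfrac1K\big)\,u\cdot M(u_{-i},0)-\tfrac\de K .
\]
Go through the block one voter at a time. Replace her report by $v'$ with probability $1/K$, and by $0$ otherwise. Use $v'=v$ until $s$ copies of $v$ have been created, and $v'=0$ afterwards.

Each step raises the expected value of $u\cdot M$ by at most $\de/K$. The total increase is at most $\ka s\de/K\le3s\de$. The process ends at a permutation of $P'$ unless a binomial variable with mean $\ka s/K\ge2s$ is less than $s$. By the Chernoff bound this has probability at most $e^{-s/4}$. The lemma follows because $u\cdot M\in[0,1]$.
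\end{proof}

\subsection{No constant slack is enough}

Here is the example behind the main theorem. An organization has $m$ departments. It can close department $j$, which is alternative $a_j$, or impose a small cut on all of them, which is alternative $c$. The cut is better for everyone than closing a random department, so a symmetric efficient mechanism chooses $c$ when all departments vote.

Now replace department $m$ by outsiders who favor $c$. All the other departments have $a_m$ as a favorite, and we will show that they get it. The outsiders would then gain by pretending to be department $m$. When $m$ is large, this remains so even if the honest outsiders are $\ka$ times as numerous as the impostors.

\begin{thm}\label{thm:main}
Let $k\ge\ka^2+3$, $n\ge22\ka^4$ and $\de\le1/(400\ka^5)$. Every symmetric $(\ve,\de)$-truthful mechanism has Pareto loss at least
\[ \frac1{1300\,\ka^6(1+\de n)} . \]
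\end{thm}

\begin{proof}
Let $\eta$ be the Pareto loss of $M$. Set
\[
m=\ka^2+1,\qquad s=\Big\lfloor\min\Big\{\frac n{2\ka^3},\frac1{36\ka^4\de}\Big\}\Big\rfloor,\qquad\rho=\frac{\eta n}s .
\]
A change of lottery that hurts nobody therefore has total gain at most $\rho s$. The hypotheses give $s\ge11\ka$. As $\ka\ge2$, both $e^{-s/4}$ and $3s\de$ are at most $1/(12\ka^4)$, so
\begin{equation}\label{eq:err}
\ka^4\err(s)\le1/6 .
\end{equation}

\paragraph{The profiles.} Name $m+2$ of the alternatives $a_1,\dots,a_m,c,z$. We use the following types. All values not listed are $0$.
\begin{itemize}
\item For $j\in[m]$, type $u_j$ has $u_j(a_l)=1$ for $l\ne j$, and $u_j(c)=1-\frac1{2m}$.
\item Type $w$ has $w(c)=1$ and $w(a_m)=2/3$.
\item Type $\bar w$ has $\bar w(z)=1$ and $\bar w(a_m)=2/3$.
\end{itemize}
For $0\le j\le m-1$, the profile $P_j$ contains
\[
\ka^2s\text{ copies of }w,\qquad(\ka^2-j)s\text{ copies of }\bar w,\qquad\ka s\text{ copies of each of }u_1,\dots,u_j .
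\]
The profile $Q$ contains $\ka s$ copies of each of $u_1,\dots,u_m$. Each of these profiles uses at most $2\ka^3s\le n$ voters, and the other voters abstain. Write $p_j=M(P_j)$ and $q=M(Q)$.

\begin{claim}\label{cl:sym}
$p_0(a_m)\ge1-\rho$ and $q(c)\ge1-\rho$.
\end{claim}

\begin{proof}
Exchanging $c$ and $z$ permutes the voters of $P_0$, so $p_0(c)=p_0(z)$. Both $w$ and $\bar w$ therefore get utility at most $\frac23p_0(a_m)+\frac12(1-p_0(a_m))$. Switching to $a_m$ gains at least $(1-p_0(a_m))/6$ for each of $2\ka^2s$ voters. Hence $1-p_0(a_m)\le3\rho/\ka^2\le\rho$.

Permuting $a_1,\dots,a_m$ permutes the voters of $Q$, so $q$ gives these alternatives equal probabilities. Each $u_j$ therefore gets utility at most $(1-\frac1m)(1-q(c))+(1-\frac1{2m})q(c)$. Switching to $c$ gains at least $(1-q(c))/(2m)$ for each of $m\ka s$ voters. Hence $1-q(c)\le2\rho/\ka\le\rho$.
\end{proof}

\begin{claim}\label{cl:chain}
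$p_{m-1}(c)\le2m\big(3\rho+\ka^2\err(s)\big)$.
\end{claim}

\begin{proof}
Fix any $P_j$, and move all the probability on $a_1,\dots,a_{m-1}$ to $a_m$. This hurts nobody, because $u_m$ is absent. It raises the value of the moved probability from $0$ to $2/3$ for the $\ka^2s$ voters of type $w$. Thus
\begin{equation}\label{eq:drift}
\sum_{l<m}p_j(a_l)\le\frac{3\rho}{2\ka^2}.
\end{equation}
Define $f(p)=\sum_lp(a_l)+(1-\frac1{2m})p(c)$, so that $u_j\cdot p=f(p)-p(a_j)$.

For $1\le j\le m-1$, the profile $P_{j-1}$ arises from $P_j$ when $s$ voters of type $u_j$ report $\bar w$ and the rest of that type abstain. Lemma~\ref{lem:block} and \eqref{eq:drift} give
\[
f(p_j)\ge u_j\cdot p_j\ge u_j\cdot p_{j-1}-\err(s)\ge f(p_{j-1})-\frac{3\rho}{2\ka^2}-\err(s).
\]
By Claim~\ref{cl:sym}, $f(p_0)\ge1-\rho$. After $m-1=\ka^2$ steps we get $f(p_{m-1})\ge1-3\rho-\ka^2\err(s)$. The claim follows from $f(p)\le1-p(c)/(2m)$.
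\end{proof}

\paragraph{The profitable lie.} The profile $P_{m-1}$ contains no copies of $\bar w$. It turns into $Q$ when $\ka s$ of its $\ka^2s$ voters of type $w$ report $u_m$ and the rest of that type abstain. Apply Lemma~\ref{lem:block} with $\ka s$ in place of $s$, and use Claim~\ref{cl:sym}:
\[
\tfrac23+\tfrac13p_{m-1}(c)\ge w\cdot p_{m-1}\ge w\cdot q-\ka\err(s)\ge1-\rho-\ka\err(s).
\]
By Claim~\ref{cl:chain},
\[
\tfrac13\le(2m+1)\rho+\big(\ka+\tfrac23m\ka^2\big)\err(s)\le3\ka^2\rho+\ka^4\err(s).
\]
Together with \eqref{eq:err} this gives $\rho\ge1/(18\ka^2)$. Finally,
\[
\eta=\frac{\rho s}n\ge\frac1{36\ka^2}\min\Big\{\frac1{2\ka^3},\frac1{36\ka^4\de n}\Big\}\ge\frac1{1300\,\ka^6(1+\de n)} .\qedhere
\]
\end{proof}

\paragraph{Low turnout is not the cause.} Suppose that efficiency is required only when at most a fraction $\tau$ of the voters abstain. Add one spare alternative. Let the $n-2\ka^3s$ voters who are never used value it at $0$ and everything else at $1$. They preserve both symmetries, and none of the three improvements above hurts them. Replacing $n$ by $\tau n$ in the choice of $s$, the same proof gives $\tau$ times the stated bound once $\tau n\ge22\ka^4$.

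\subsection{A generic mechanism}

The mechanism has parameters $\beta\in(0,\frac14]$ and $\theta,\gamma\in[0,1]$. Let $\fav(u)$ be the uniform lottery over the favorite alternatives of $u$.

\begin{enumerate}
\item Turn each report $u_i$ into a ballot
\[ b_i(x)=u_i(x)+\frac\theta k\,\big|\{y:u_i(y)<u_i(x)\}\big|\ \in[0,2]. \]
\item Let $B=\sum_ib_i$, and let $p(x)$ be proportional to $e^{\beta B(x)}$.
\item With probability $\gamma$, pick a uniformly random voter $i$, and if $u_i\ne0$ draw the outcome from $\fav(u_i)$. In all other cases draw it from $p$.
\end{enumerate}

The mechanism is symmetric. When $\theta=0$, it needs only a sampler for $p$ and a way to find one voter's favorites. Note that an abstainer's turn as dictator goes to $p$. This ties the benefit of voting to the voter's dissatisfaction with $p$, which also bounds what she can gain by lying.

\begin{lemma}\label{lem:mech}
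The welfare loss is at most $\theta+\gamma+\ln k/(\beta n)$. The mechanism is $(\ve,\de)$-truthful under any one of the conditions
\[
\text{(a) }\ \beta\le(1+\ve)\de/17,\qquad\text{(b) }\ \ve\theta\ge18k,\qquad\text{(c) }\ \ve\gamma\ge6\beta n .
\]
\end{lemma}

\begin{proof}
The entropy of $p$ is at most $\ln k$, and adding it to $\beta B\cdot p$ gives $\ln\sum_xe^{\beta B(x)}$. Hence $B\cdot p\ge\max B-(\ln k)/\beta$. Also $\sum_iu_i\le B\le\sum_iu_i+\theta n$, and step 3 costs at most $\gamma n$. This proves the bound on the loss.

Now fix a voter with utility $u\ne0$, and fix the other reports, $r$ of which are nonzero. Let $p$ denote the lottery of step 2 when she abstains, and $p^v$ the lottery when she reports $v\ne0$. Put $\omega=1-\gamma(r+1)/n\in[0,1]$. Compared with abstaining, reporting $v$ changes her utility by
\begin{equation}\label{eq:benefit}
\omega\,u\cdot(p^v-p)+\frac\gamma n\,u\cdot(\fav(v)-p).
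\end{equation}
Let $D=\E|u(x)-u(y)|\le1$, where $x,y$ are drawn independently from $p$. Since $|u(x)-u(y)|\le(1-u(x))+(1-u(y))$, we have $1-u\cdot p\ge D/2$.

Let $b$ be the ballot of $v$, and for $t\in[0,1]$ let $p_t$ be proportional to $p\,e^{t\beta b}$. Then
\[
\frac d{dt}\,u\cdot p_t=\frac\beta2\,\E_{x,y\sim p_t}\big[(u(x)-u(y))(b(x)-b(y))\big].
\]
The ratio $p_t(x)p_t(y)/(p(x)p(y))$ lies in $[e^{-4\beta},e^{4\beta}]\subset[\frac13,3]$. Integrating gives $u\cdot(p^v-p)\le3\beta D$ for every $v$. If $v=u$, the bracket is at least $|u(x)-u(y)|^2+\frac\theta k|u(x)-u(y)|$, so
\[ u\cdot(p^u-p)\ge\frac\beta6\Big(D^2+\frac{\theta D}k\Big). \]

By \eqref{eq:benefit}, the benefit of voting honestly is at least $\omega\frac\beta6(D^2+\theta D/k)+\gamma D/(2n)\ge0$. The second term of \eqref{eq:benefit} is maximized at $v=u$, so a lie gains at most $3\omega\beta D$ over honesty. It therefore suffices that
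\[
3\beta D\le\de+\frac{\ve\beta D^2}6+\frac{\ve\beta\theta D}{6k}+\frac{\ve\gamma D}{2n}.
\]
Under (b) the third term is large enough, and under (c) the fourth is. Under (a), either $\beta\le\de/3$ or $\beta\le\ve\de/14$. In the first case the first term is large enough. In the second, the first two terms sum to at least $2D\sqrt{\ve\de\beta/6}\ge3\beta D$.
\end{proof}

\begin{thm}\label{thm:upper}
For all $n,k,\ve,\de$ there is a symmetric $(\ve,\de)$-truthful mechanism with welfare loss at most
\[
\min\Big\{\frac{17\ln k}{(1+\ve)\de n},\ \frac{18k}\ve,\ 5\sqrt{\frac{\ln k}\ve}\Big\}+\frac{4\ln k}n .
\]
\end{thm}

\begin{proof}
If the minimum is at least $1$, output the uniform lottery. Otherwise apply Lemma~\ref{lem:mech} with the parameters that correspond to the smallest term:
\begin{itemize}
\item $\theta=\gamma=0$ and $\beta=\min\{\frac14,(1+\ve)\de/17\}$;
\item $\gamma=0$, $\theta=18k/\ve$ and $\beta=\frac14$;
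\item $\theta=0$, $\gamma=\sqrt{6\ln k/\ve}$ and $\beta=\min\{\frac14,\ve\gamma/(6n)\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{A matching lower bound for welfare}

The next bound needs no symmetry, and holds already for three alternatives. A voter can hide a slight preference behind a strong dislike of some useless alternative. Welfare maximization must nearly ignore the slight preference, but must respond when she exaggerates it. We run this argument on $\log k$ issues at once.

\begin{thm}\label{thm:welfare}
Let $k\ge3$, $L=\lfloor\log_2(k-1)\rfloor$, $n\ge20\ka^2L$ and $\de\le1/(400\ka^2)$. Every $(\ve,\de)$-truthful mechanism has welfare loss at least
\[ \frac1{2400\,\ka}\min\Big\{1,\frac L{\de n}\Big\}. \]
\end{thm}

\begin{proof}
Averaging over permutations of the voters preserves \eqref{eq:truth} and does not increase the welfare loss $\eta$. We may therefore assume that $M$ is anonymous. Set
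\[
\xi=\frac1{4\ka},\qquad s=\Big\lfloor\min\Big\{\frac n{5\ka L},\frac1{96\ka\de}\Big\}\Big\rfloor\ge4\ka,\qquad\rho=\frac{\eta n}{Ls}.
\]
Then $\err(2s)\le e^{-2\ka}+1/(16\ka)\le\xi/2$, and $\eta\le\rho\xi$.

Identify $2^L$ of the alternatives with the points $x\in\{0,1\}^L$. Call the others {\em null}. There is at least one, and all our types value the null alternatives at $0$. For $\sigma\in\{0,1\}^L$, the profile $R_\sigma$ contains the following voters for each $j\in[L]$:
\begin{itemize}
\item $s$ voters with utility $1-x_j$;
\item a block of $2\ka s$ voters. If $\sigma_j=0$, they all have utility $w_j(x)=1-\xi(1-x_j)$. If $\sigma_j=1$, then $2s$ of them have utility $x_j$ and the rest abstain.
\end{itemize}
This uses $L(2\ka+1)s\le n/2$ voters. The remaining voters value every point of the cube at $1$.

Welfare at $R_\sigma$ is maximized at $x=\sigma$. Each wrong coordinate costs at least $s/2$, and a null alternative costs at least $n/2$. Let $q_j(\sigma)$ be the probability that $M(R_\sigma)$ picks a point of the cube with $x_j\ne\sigma_j$. Let $q_0(\sigma)$ be the probability of a null alternative. Then
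\[ \frac1L\sum_{j=1}^Lq_j(\sigma)\le2\rho,\qquad q_0(\sigma)\le2\eta\le2\rho\xi . \]

Suppose $\sigma_j=0$, and let $\sigma'$ differ from $\sigma$ only in coordinate $j$. Lemma~\ref{lem:block}, applied to the block of type $w_j$, gives
\[
1-\xi+\xi q_j(\sigma)\ge w_j\cdot M(R_\sigma)\ge w_j\cdot M(R_{\sigma'})-\frac\xi2\ge1-\xi q_j(\sigma')-2\rho\xi-\frac\xi2 .
\]
Thus $\frac12\le q_j(\sigma)+q_j(\sigma')+2\rho$. Averaging over all edges of the cube gives $\frac12\le6\rho$. Hence
\[
\eta\ge\frac{Ls}{12n}\ge\frac1{24}\min\Big\{\frac1{5\ka},\frac L{96\ka\de n}\Big\}.\qedhere
\]
\end{proof}

\subsection{Answers to the two problems}

\begin{cor}\label{cor:iff}
For nonnegative sequences $\ve_n,\de_n$, the following are equivalent.
\begin{enumerate}
\item $\ve_n+n\de_n\to\infty$.
\item For every $k$ there are symmetric $(\ve_n,\de_n)$-truthful mechanisms whose welfare loss tends to $0$.
\item For every $k$ there are symmetric $(\ve_n,\de_n)$-truthful mechanisms whose Pareto loss tends to $0$.
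\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:upper} shows that 1 implies 2, and 2 clearly implies 3. If 1 fails, then $\ve_n+n\de_n\le C$ along a subsequence. For $k\ge(2C+3)^2+3$, Theorem~\ref{thm:main} bounds the Pareto loss away from $0$ for all large $n$ in that subsequence.
\end{proof}

\begin{cor}\label{cor:rate}
Under the hypotheses of Theorem~\ref{thm:welfare}, the least possible welfare loss is
\[
\Theta\Big(\frac{\ln k}{(1+\ve)\de n}\Big)\quad\text{if }\de n\ge\ln k,
\]
with absolute constants. If $\de n\le\ln k$, it lies between $\Omega(1/(1+\ve))$ and $O(k/(1+\ve))$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:welfare}. The term $4\ln k/n$ is absorbed because $(1+\ve)\de\le1$ and $n\ge20\ka^2L$.
\end{proof}

\section{What remains possible}

\subsection{Three alternatives}

Theorem~\ref{thm:main} needs some lower bound on $k$. With three alternatives, adding ranks to the ballots does not obscure Pareto improvements.

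\begin{prop}\label{prop:three}
For $k=3$ there is a symmetric $(54,\,220e^{-\sqrt n/4})$-truthful mechanism with Pareto loss at most $5/\sqrt n$.
\end{prop}

\begin{proof}
With $\beta=\frac14$, $\theta=1$ and $\gamma=0$, Lemma~\ref{lem:mech} gives a $(54,0)$-truthful mechanism. Condition its lottery on the set $\{x:B(x)\ge\max B-\sqrt n\}$, and call the result $p$. This changes each utility by at most $2e^{-\sqrt n/4}$, which gives the stated $\de$.

Let $q\ne p$ be weakly better for everyone. After renaming the alternatives, $q-p=td$, where $t\in(0,1]$, $d=\pm(\alpha,1-\alpha,-1)$ and $\alpha\in[0,1]$. If $\alpha\in\{0,1\}$, put $d'=d$. Otherwise put $d'=\pm(\alpha',1-\alpha',-1)$, with the same sign and with $\alpha'=(3\alpha+1)/5$.

We claim that $b\cdot d'\ge u\cdot d/5$ for every voter, where $u$ is her utility and $b$ her ballot. We know that $u\cdot d\ge0$. Differences between entries of $b$ have the same signs as those of $u$, and are at least as large in absolute value. This settles the case $\alpha\in\{0,1\}$. Since $\alpha',1-\alpha'\ge\frac15$, it also settles the case where the third alternative is weakly best or weakly worst.

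Otherwise $u$ is $(1,0,x)$ or $(0,1,x)$ with $0<x<1$. Then $b$ is $(\frac53,0,x+\frac13)$ or $(0,\frac53,x+\frac13)$, and direct substitution gives $b\cdot d'=u\cdot d$.

Now $d'$ is a difference of two lotteries, and its negative entries lie in the support of $p$. Therefore $B\cdot d'\le\sqrt n$, and $\sum_iu_i\cdot(q-p)\le5\sqrt n$.
\end{proof}

\subsection{Weak Pareto efficiency}

The proof of Theorem~\ref{thm:main} uses improvements that leave some voters indifferent. Suppose instead that we only exclude improvements that are strict for everyone, in the spirit of the approximate efficiency of \cite{ILWM17}. Then the target $\de=O(1/n)$ can be met, with no approximation in efficiency.

Averaging efficient lotteries will not work, because the efficient set is not convex. Instead we find a nested family of contractible efficient sets that changes little with one report, and average topologically. The family comes from Tukey depth regions, whose stability is also used in private data analysis \cite{BMNS19}.

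\begin{thm}\label{thm:weak}
For every $k$ there is a constant $C_k$ such that, for every $n$, some anonymous mechanism $M$ has the following properties.
\begin{enumerate}
\item Changing one report moves $M$ by at most $C_k/n$ in $\ell_1$. In particular, $M$ is $(0,C_k/n)$-truthful.
\item No lottery is strictly preferred to the outcome by $n-T$ or more voters, where $T=\lfloor(n-1)/(2k+2)\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
For a nonempty compact convex set $D\subset\mathbb R^k$, define
\[ S(D)=\{p\in\Delta_k:\ p\text{ maximizes }y\cdot p\text{ over }\Delta_k\text{ for some }y\in D\}. \]
This is a union of faces of $\Delta_k$. It is exactly the nerve of the cover of $D$ by the compact convex sets $\{y\in D:y(x)=\max y\}$, $x\in[k]$. The nerve theorem \cite{Bjo95} says that a finite union of compact convex sets is homotopy equivalent to its nerve. So $S(D)$ is contractible.

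\paragraph{An averaging map.} Let $\mathcal S$ be the finite set of contractible subcomplexes of $\Delta_k$. Let $\mathcal O$ be the simplicial complex of probability vectors on $\mathcal S$ whose support is a chain under inclusion. We construct a piecewise linear map $\Phi:\mathcal O\to\Delta_k$ that sends each simplex into the largest complex of its chain. This is the usual carrier construction \cite{Bjo95}.

Send each vertex to a point of its complex, and proceed by induction on dimension. The boundary of a simplex is already mapped into the largest complex of its chain. That complex is contractible, so the map extends continuously over the simplex. By relative simplicial approximation \cite{Zee64}, the extension can be made piecewise linear without changing it on the boundary.

There are finitely many linear pieces. Hence $\Phi$ is $\Lambda$-Lipschitz in $\ell_1$ on each simplex, for some $\Lambda=\Lambda(k)\ge1$. Given $\pi,\pi'\in\mathcal O$ with intersecting supports, rescale $\min(\pi,\pi')$ to a probability vector. It shares a simplex with each of them, and is within $\|\pi-\pi'\|_1$ of each. If the supports are disjoint, then $\|\pi-\pi'\|_1=2$, the diameter of $\Delta_k$. So $\Phi$ is $2\Lambda$-Lipschitz on all of $\mathcal O$.

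\paragraph{The mechanism.} For a profile $P$ and $t\le2T$, let
\[ D_t(P)=\bigcap_{|I|\le t}\conv\{u_i:i\notin I\},\qquad S_t(P)=S(D_t(P)). \]
Any $k+1$ of the sets being intersected omit at most $2T(k+1)<n$ voters in total, so they contain a common report. By Helly's theorem, $D_t(P)$ is nonempty. The complexes $S_T(P)\supset\dots\supset S_{2T}(P)$ form a chain. Let $\pi(P)\in\mathcal O$ be the distribution of $S_t(P)$ for a uniformly random $t\in\{T,\dots,2T\}$. Define $M(P)=\Phi(\pi(P))$. This is anonymous.

\paragraph{Efficiency.} We have $M(P)\in S_T(P)$, so $M(P)$ maximizes some $y\in D_T(P)$. This $y$ is a convex combination of the utilities of any given $n-T$ voters. They therefore cannot all strictly prefer another lottery.

\paragraph{Stability.} Suppose that $P$ and $P'$ differ only in the report of voter $i$. Adding $i$ to the omitted set $I$ shows that
\[ S_{t+1}(P)\subset S_t(P')\subset S_{t-1}(P)\qquad(T<t<2T). \]
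Thus $S_t(P')=S_t(P)$ whenever $S_{t+1}(P)=S_{t-1}(P)$. The decreasing sequence $S_t(P)$ changes at most $2^k$ times, since each change removes a face. Hence $S_t(P')\ne S_t(P)$ for at most $2^{k+1}+2$ values of $t$. As $T+1\ge n/(2k+2)$,
\[
\|M(P)-M(P')\|_1\le2\Lambda\cdot\frac{2(2^{k+1}+2)}{T+1}\le\frac{C_k}n .\qedhere
\]
\end{proof}

We do not claim that this mechanism is neutral. The next statement shows that the weaker notion of efficiency is essential even without neutrality, and that the order of $\de$ cannot be improved.

It uses Hylland's theorem \cite{Hyl80,DPS07}. Consider $k\ge3$ and voters whose utilities have unique favorites. If a mechanism is exactly truthful and always selects a common favorite, then it selects the favorite of a voter drawn from a fixed distribution.

\begin{prop}
Let $k\ge3$, and let $M_n$ be anonymous and $(0,\de_n)$-truthful.
\begin{enumerate}
\item If $\de_n=O(1/n)$, then the Pareto loss $\eta_n$ does not tend to $0$.
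\item If $\de_n=o(1/n)$, then property 2 of Theorem~\ref{thm:weak} cannot hold for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose otherwise. In the first case take $s=\max\{1,\lceil n\sqrt{\eta_n}\rceil\}$, so that $\eta_nn/s\to0$. In the second take $s=\lfloor n/2\rfloor$, so that $2s\ge n-T$ for large $n$. In both cases $s\de_n\to0$.

Let $F(u,v)$ be the limit, along a fixed free ultrafilter, of $M_n$ on $s$ copies of $u$, $s$ copies of $v$ and $n-2s$ abstentions. Changing the reports of one block one at a time gains at most $s\de_n$, so $F$ is an exactly truthful two-voter mechanism. It is anonymous. By the choice of $s$, no lottery is strictly preferred to $F(u,v)$ by both voters.

Hylland's theorem now gives $F(u,v)=\frac12\fav(u)+\frac12\fav(v)$. But if $u=(1,0,\frac23,0,\dots)$ and $v=(0,1,\frac23,0,\dots)$, both voters strictly prefer the third alternative.
\end{proof}

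\subsection{Open problems}\label{sec:open}

Theorem~\ref{thm:main} uses neutrality, and lets the number of alternatives grow with $\ve$.

\begin{problem}
Is neutrality needed in Theorem~\ref{thm:main}? For fixed $k\ge4$, does some constant $\ve(k)$ allow vanishing Pareto loss with $\de=O(1/n)$?
\end{problem}

For $\de=0$, our welfare bounds agree only when $k$ is fixed.

\begin{problem}
Is there an $(\ve,0)$-truthful mechanism whose welfare loss tends to $0$ as $\ve$ and $n$ grow, uniformly in $k$?
\end{problem}

The proof of Theorem~\ref{thm:weak} gives no useful bound on $C_k$.

\begin{problem}
Can the mechanism of Theorem~\ref{thm:weak} be made neutral and efficiently computable, with $C_k$ polynomial in $k$? Is weak Pareto efficiency attainable with constant $\ve$ and $\de=o(1/n)$?
\end{problem}

\end{document}
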